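\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bG{\mathbb G}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\oG{\overline G}
\def\oE{\overline E}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{plaintext}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{statement}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
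\theoremstyle{plaintext}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Review}[Theorem]{}

\begin{document}
\title[Volumes of open varieties]{Minimal volume and the Severi inequality\\ for open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smallest volume of an $n$-dimensional variety of log general type and maximal quasi-Albanese dimension is $2^{1-n}$, and we prove a sharp logarithmic Severi inequality.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

All varieties are defined over $\bC$. Let $U$ be a smooth quasi-projective variety of dimension $n\ge1$, and let $U\subset X$ be a smooth projective compactification with simple normal crossing boundary $B$. The \emph{volume}
$$\vol(U):=\vol(K_X+B)=\lim_{m\to\infty}\frac{h^0(X,m(K_X+B))}{m^n/n!}$$
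depends only on $U$, and $U$ is \emph{of log general type} if it is positive. We say that $U$ has \emph{maximal quasi-Albanese dimension} if there is a morphism $a:U\to G$ to a semi-abelian variety which is generically finite onto its image. For example, this holds if $U$ carries $n$ algebraically independent units, and so it holds for all sufficiently small open subsets of any variety.

For projective $U$ of maximal Albanese dimension there are two basic sharp bounds. The first is the Severi inequality $\vol(U)\ge2\,n!\,\chi(\omega_U)$, proved by Pardini \cite{Pa2} for surfaces and by Barja \cite{Ba} and Zhang \cite{Zh} in general. The second says that the smallest positive volume is $2\,n!$, see Jiang \cite{Ji}. We solve both problems for open varieties. The minimal volume now tends to zero with the dimension:

\begin{Theorem}\label{minvol}
If $U$ is of log general type and has maximal quasi-Albanese dimension then
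$$\vol(U)\ge 2^{1-n}.$$
Equality holds for the double cover $U^n=\{y^2=1+x_1+\ldots+x_n\}$ of $\bG_m^n$.
\end{Theorem}

Some positive lower bound exists in each dimension by Hacon, McKernan, and Xu \cite{HMX}. Without the assumption on the quasi-Albanese map it is at best doubly exponentially small, see \cite{ET}. The assumption implies that $h^0(K_X+B)>0$, and for surfaces with this weaker property Liu \cite{Li} found the optimal bound $1/143$. Theorem~\ref{minvol} gives $1/2$.

Ramification is the only source of volumes below $1$:

\begin{Theorem}\label{unram}
If $U$ is of log general type and has an unramified morphism to a semi-abelian variety then $\vol(U)\ge1$. Equality holds for the complement of $n+2$ general hyperplanes in $\bP^n$.
\end{Theorem}

(If the image has finite stabilizer then this is immediate from the Gauss map. The essential case is the opposite one, when the morphism is \'etale.) We can also allow singularities and fractional coefficients.

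\begin{Theorem}\label{pairs}
Let $0<\delta\le1/2$ be rational. Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$ such that $K_X+\Delta$ is big and all non-zero coefficients of $\Delta$ are at least $\delta$. If the smooth locus of $X\setminus\lfloor\Delta\rfloor$ has maximal quasi-Albanese dimension then $\vol(K_X+\Delta)\ge\delta^n$. This is sharp for all $n$ and $\delta$.
\end{Theorem}

To state the Severi inequality we need a replacement for $\chi(\omega_U)$. The number $\chi(X,K_X+B)$ will not do: for $\bP^1$ minus three points it is twice the volume. We average instead over the fractional boundaries determined by $a$.

\begin{Definition}\label{chidef}
Let $B_j$ be the components of $B$, and let $v_j\in H_1(G,\bZ)$ be the image of a small loop around $B_j$. For $\alpha$ in the compact torus $\Hom(H_1(G,\bZ),\bR/\bZ)$, let $\alpha_j\in[0,1)$ represent $\alpha(v_j)$. Put
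$$\chi(U,a):=\int\chi\Bigl(X,\ K_X+\sum_j\alpha_jB_j\Bigr)\,d\alpha,$$
where $\chi(X,\xi)=\int_Xe^\xi\td(X)$ is the Riemann--Roch polynomial and $d\alpha$ is the Haar probability measure.

Let $b$ be the rank of $H_1(G,\bZ)$, and let $U_m\to U$ be the \'etale cover of degree $m^b$ pulled back from the multiplication map $[m]:G\to G$. We write $p_g(U_m)$ for the sum of the geometric genera of smooth projective models of its components.
\end{Definition}

\begin{Theorem}[Logarithmic Severi Inequality]\label{severi}
Let $a:U\to G$ be generically finite onto its image. Then $\chi(U,a)=\lim p_g(U_m)/m^b$, and
$$\vol(U)\ge2\,n!\,\chi(U,a).$$
Equality holds for $U^n\to\bG_m^n$.
\end{Theorem}

In particular $\chi(U,a)$ is non-negative and independent of $X$. If $U$ is projective then it is equal to $\chi(\omega_U)$. When $G$ is a torus, $v_j$ records the orders of the characters along $B_j$. These are the vectors from which the tropical variety is computed in \cite[\S2]{HKT}. If they span simplicial cones of the expected dimension then the integral is a Chern number:

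\begin{Corollary}\label{chern}
Suppose in addition that $v_{j_1},\ldots,v_{j_k}$ are linearly independent whenever $B_{j_1}\cap\ldots\cap B_{j_k}\ne\emptyset$. Then
$$\vol(U)\ge2\,n!\,\td_n\bigl(\Omega^1_X(\log B)\bigr).$$
For a surface with $K_X+B$ nef this reads $2(K_X+B)^2\ge\chi_{\rm top}(U)$.
\end{Corollary}

Effective results on open varieties of maximal quasi-Albanese dimension are recent. Mendes Lopes, Pardini, and Tirabassi \cite{MPT} and Baudin and Tirabassi \cite{BT} characterize semi-abelian varieties by logarithmic plurigenera and irregularity, and Pardini and Tirabassi \cite{PT} prove numerical inequalities for open surfaces. As far as we know, neither the minimal volume nor the Severi inequality has been determined before in the open case for any $n\ge2$.

\begin{Remarks}\noindent
\begin{enumerate}
\item The morphism $a$ is not assumed to be proper, Galois, or non-degenerate at infinity in any sense.
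\item In the projective case the Severi inequality gives $\vol\ge2\,n!$ as soon as $\chi\ne0$, because $\chi$ is an integer. Our $\chi(U,a)$ is not an integer, and the proofs of Theorems \ref{minvol} and \ref{severi} are independent.
\item The covers $y^2=x_1\cdots x_k(1+x_1+\ldots+x_n)$ also have volume $2^{1-n}$. We do not classify the cases of equality.
\end{enumerate}
\end{Remarks}

\begin{Review}\textsc{Outline of the proof.}
We compactify $G$ by a toric bundle $\oG$. Its strata contain no affine lines, so a minimal model relative to $\oG$ is a minimal model. Together with the Gauss map this reduces Theorems \ref{minvol}--\ref{pairs} to dominant maps, see \S\ref{models}.

Suppose that $a$ is \'etale. Then $K_X+B$ is an effective integral combination of boundary divisors, and we would like to restrict to one of them and use induction. The difficulty is that a boundary divisor lying over a hypersurface $Z\subset G$ can be contracted on the log canonical model. This happens to $Z=\{x=1\}$ in
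$$\bG_m^2\setminus\bigl(\{x=1\}\cup\{(x-1)y=1\}\bigr)\simeq(\bP^1\setminus\{0,1,\infty\})^2,$$
because the second curve meets $Z$ only at infinity. Our main observation is that such an escape to infinity forces the second hypersurface to have a smaller stabilizer than the first. So we choose $Z$ with the smallest stabilizer, and the induction goes through, see \S\S\ref{smallest}--\ref{etalecase}. In \S\ref{ramified} we put the ramification divisor back, which costs a factor of $2$ in all directions but one.

For Theorem \ref{severi} we combine Pardini's covering trick \cite{Pa2} with a Noether inequality, see \S\ref{kummer}. As in \cite{Ba,Zh}, the constant $2$ comes from Clifford's theorem.
\end{Review}

\section{Minimal Models over Toric Compactifications}\label{models}

\begin{Review}\label{forms}
Sections of $m(K_X+B)$ are the regular $m$-canonical forms on $U$ with a pole of order at most $m$ along every divisorial valuation. So the volume does not decrease when $U$ shrinks, and does not change when we remove a subset of codimension at least $2$. Components of a general fibre of a morphism from a variety of log general type are of log general type. A point has volume $1$. We refer to \cite{La} for volumes and to \cite{Ii,Fu2} for quasi-Albanese varieties.
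\end{Review}

\begin{Review}
Let $G$ be an extension of an abelian variety $A$ by a torus $T$. Subgroups of $G$ are always algebraic; there are countably many connected ones. For a subvariety $Y\subset G$ we write $\Stab Y$ for the \emph{identity component} of its stabilizer.

By $\oG$ we mean a bundle $G\times^TX(\Sigma)$ over $A$, where $X(\Sigma)$ is a smooth projective toric variety. The boundary $D=\oG\setminus G$ has simple normal crossings, and invariant forms on $G$ have logarithmic poles along it. The open strata of $(\oG,D)$ are the $G$-orbits. Each is isomorphic to a semi-abelian variety, so any morphism from $\bA^1$ to it is constant. Given a connected subgroup $S$, we can refine $\Sigma$ so that $G\to G/S$ extends to a morphism $\oG\to\overline{G/S}$. Then we call $\oG$ \emph{adapted} to $S$.
\end{Review}

\begin{Definition}
A \emph{pair over $\oG$} consists of a normal projective variety $X$, an effective $\bQ$-divisor $\Delta$ with $K_X+\Delta$ $\bQ$-Cartier, and a morphism $a:X\to\oG$, generically finite onto its image, such that $a(X)\not\subset D$ and every component of $a^{-1}(D)$ has coefficient $1$ in $\Delta$.

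If $a$ is surjective, we write $\omega$ for the pullback of a non-zero invariant top form on $G$, and we take $K=\dv\omega$ on every birational model of $X$. Then the divisor $K_X+\Delta$ is effective.
\end{Definition}

We use the following refinement of the cone theorem. An open stratum of a log canonical pair is either the klt locus, or an lc center minus the lc centers strictly contained in it.

\begin{Theorem}[{Svaldi \cite[1.2]{Sv}}]\label{cone}
Let $(W,\Delta)$ be a projective log canonical pair. If $K_W+\Delta$ is not nef then there is a non-constant morphism from $\bA^1$ to an open stratum such that $K_W+\Delta$ is negative on the closure of its image.
\end{Theorem}

The next argument is Fujino's \cite{Fu1} when $G$ is an abelian variety and the pair is klt. The absence of affine lines in a torus is used to control $K+B$ in \cite[\S3]{HKT}.

\begin{Proposition}\label{nef}
Let $(X,\Delta)$ be a log smooth pair over $\oG$ with coefficients at most $1$. Assume that either
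\begin{enumerate}
\item $\lfloor\Delta\rfloor$ is supported on $a^{-1}(D)$, or
\item $\Delta$ is reduced and $a:X\setminus\Delta\to G$ is \'etale.
\end{enumerate}
Then some $(K_X+\Delta)$-MMP over $\oG$ terminates with a $\bQ$-factorial dlt pair $(W,\Delta_W)$ over $\oG$, and $K_W+\Delta_W$ is nef.
\end{Proposition}

\begin{proof}
Take a small rational $\eps>0$. In case (1) let $\Delta'=\Delta-\eps a^*D$. In case (2) the divisor $R=\dv\omega+\Delta$ is effective, is supported on $\Delta$, and contains every component of $\Delta$ not lying over $D$. Let $\Delta'=\Delta-\eps a^*D-\eps R$. In both cases $(X,\Delta')$ is klt, and $K_X+\Delta'$ is numerically equivalent over $\oG$ to a positive multiple of $K_X+\Delta$. Every divisor is big over $a(X)$. By \cite[1.4.2]{BCHM}, the MMP with scaling of a klt pair with relatively big boundary terminates. Here it ends with a relative minimal model $W$. It is also a $(K_X+\Delta)$-MMP, so $(W,\Delta_W)$ is $\bQ$-factorial and dlt \cite[3.44]{KM}. No divisors are extracted, so it is a pair over $\oG$.

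The lc centers of a dlt pair are the components of intersections of components of $\lfloor\Delta_W\rfloor$ \cite[4.16]{Ko}. The preimage of a component of $D$ is a union of components of $\lfloor\Delta_W\rfloor$, so it either contains a given open stratum or is disjoint from it. Thus each open stratum maps into one $G$-orbit. If $K_W+\Delta_W$ were not nef, the negative curve of Th.~\ref{cone} would be contracted by $W\to\oG$. This contradicts relative nefness.
\end{proof}

\begin{Lemma}\label{gauss}
Let $(V,\Theta)$ be a pair over $\oG$ of dimension $d$ with $K_V+\Theta$ nef. Let $Y=a(V)\cap G$, $S=\Stab Y$, $s=\dim S$, and assume that $\oG$ is adapted to $S$. Let $F$ be a component of the fibre of $V$ over a general point of $Y/S$. Then
$$(K_V+\Theta)^d\ge(K_V+\Theta)^s\cdot F.$$
\end{Lemma}

\begin{proof}
We recall why the Gauss map of $Y_0=Y/S$ is generically finite. Otherwise through a general point $y$ passes a smooth curve along which the translated tangent space of $Y_0$ is constant. Let $S_y\ne\{1\}$ be the image in $G/S$ of the quasi-Albanese variety of this curve. An invariant $1$-form which kills $T_yY_0$ vanishes on the curve, and hence on $S_y$. So $S_y$ is tangent to $Y_0$ at $y$. By countability one subgroup occurs for a Zariski dense set of points $y$. It is then everywhere tangent to $Y_0$, so it preserves $Y_0$. But $\Stab Y_0$ is trivial.

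Let $p:\tilde V\to V$ be a resolution on which the Gauss map is regular. Let $P=p^*(K_V+\Theta)$ and let $M$ be the pullback of the Pl\"ucker class. For every invariant $d$-form $\eta$ with $a^*\eta\ne0$, the divisor $\dv(a^*\eta)+\Theta$ is effective. The moving part of the pullbacks of these divisors is $M$, so $P-M$ is $\bQ$-linearly equivalent to an effective divisor. Since $P$ and $M$ are nef,
$$P^d\ge P^{d-1}M\ge\ldots\ge P^sM^{d-s}.$$
The Gauss map of $Y$ factors through that of $Y_0$, so $M$ is pulled back from a big base point free Cartier divisor on a model of $Y_0$. Thus $M^{d-s}$ is represented by a non-empty sum of general fibres.
\end{proof}

\begin{Corollary}\label{fibre}
Let $(X,\Delta)$ be a log smooth pair over $\oG$ with coefficients at most $1$. Define $S$ and $F$ as in Lemma~\ref{gauss}, with $\oG$ adapted to $S$. Then
$$\vol(K_X+\Delta)\ge\vol(K_F+\Delta|_F).$$
\end{Corollary}

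\begin{proof}
Both sides are continuous in $\Delta$, so we can lower the coefficients and assume that $\lfloor\Delta\rfloor$ is supported on $a^{-1}(D)$. Take $W$ from Prop.~\ref{nef}. On a common resolution the pullbacks of $K_X+\Delta$ and $K_W+\Delta_W$ differ by an effective divisor exceptional over $W$, and the same is true on general fibres. So passing to $W$ changes neither volume, and Lemma~\ref{gauss} applies.
\end{proof}

\section{Boundary Divisor with the Smallest Stabilizer}\label{smallest}

\begin{Notation}
In this section and the next $a:U\to G$ is \'etale. Let $N$ be the normalization of $G$ in the function field of $U$. The finite map $N\to G$ is also denoted by $a$. By Zariski's main theorem $U$ is open in $N$. Let $\cE$ be the set of prime divisors of $N$ disjoint from $U$, and let $\cZ$ be the set of their images in $G$. By purity of the branch locus,
$$U':=N\setminus\bigcup_{E\in\cE}E$$
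is \'etale over $G$. By \ref{forms}, $\vol(U')=\vol(U)$.

We call $U$ \emph{unfibred} if no non-trivial connected subgroup of $G$ preserves all members of $\cZ$. We use the same word for \'etale maps to cosets. A \emph{minimal} subgroup is a minimal non-trivial connected one. It is either $\bG_m$ or a simple abelian variety.
\end{Notation}

\begin{Lemma}\label{unfibred}
If $U$ is of log general type then it is unfibred. If $U$ is unfibred and $\ell$ is a general coset of a minimal subgroup $S'$, then every component of $U'\cap a^{-1}(\ell)$ is unfibred over $\ell$.
\end{Lemma}

\begin{proof}
If a non-trivial connected subgroup preserves all members of $\cZ$ then its general coset misses them. The preimage of this coset in $U'$ is finite and \'etale over it, and so is not of log general type. This proves the first statement.

For the second, some member of $\cZ$ is not preserved by $S'$, so some $E\in\cE$ dominates $G/S'$. Then $E$ dominates the normalization of $G/S'$ in $N$, and therefore meets every component of the normal variety $a^{-1}(\ell)$ in a divisor. A divisor of $\ell$ has finite stabilizer, because $S'$ is minimal.
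\end{proof}

\begin{Theorem}\label{etale}
If $U$ is unfibred then $\vol(U)\ge1$.
\end{Theorem}

The proof is by induction on the dimension, starting with a point, and is completed in \S\ref{etalecase}. So let $U$ be unfibred of dimension $n\ge1$, and assume the theorem in smaller dimensions. Note that $\cZ\ne\emptyset$.

\begin{Notation}\label{choice}
Fix $Z\in\cZ$ such that $S:=\Stab Z$ has the smallest possible dimension $s$. Fix $E\in\cE$ over $Z$, and let $e\ge1$ be the ramification index of $N\to G$ along $E$.

For a subgroup $S'\simeq\bG_m$ of $S$, let $G^+=G\times^{S'}\bP^1$. This is a $\bP^1$-bundle over $G/S'$, and $G^+\setminus G$ is the union of two sections. The intersections of the closure of a hypersurface with these sections are its initial degenerations in the two directions of $S'$.
\end{Notation}

\begin{Lemma}\label{noescape}
Let $S'\simeq\bG_m$ be a subgroup of $S$ and let $\ell\subset Z$ be a general $S'$-coset. Then the two ends of $\ell$ in $G^+$ lie in the closure of no member of $\cZ$ other than $Z$.
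\end{Lemma}

\begin{proof}
Suppose that an end lies in the closure of $Z'\in\cZ$. Since $\ell$ is general, the intersection of this closure with one of the sections, identified with $G/S'$, has $Z/S'$ as a component. The group $G$ acts on $G^+$ preserving the section. So the connected group $\Stab Z'$ preserves $Z/S'$, that is, $\Stab Z'\subset S$. By the choice of $Z$ the two groups are equal. Hence $Z'$ is $S'$-invariant, its closure meets the section in $Z'/S'$, and $Z'=Z$.
\end{proof}

\begin{Proposition}\label{meets}
For every non-trivial connected subgroup $S'\subset S$ there are a divisor $E'\in\cE$, $E'\ne E$, and an $(n-2)$-dimensional component $\Gamma$ of $E\cap E'$ which dominates $Z/S'$.
\end{Proposition}

\begin{proof}
We can assume that $S'$ is minimal. Suppose that there is no such $\Gamma$, and let $\ell\subset Z$ be a general $S'$-coset. Then $Z$ is smooth along $\ell$, and
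$$J:=\ell\cap\bigcup_{E'\ne E}a(E\cap E')$$
has codimension at least $2$ in $\ell$. If $S'\simeq\bG_m$ then $J=\emptyset$, and we let $C$ be the closure of $\ell$ in $G^+$. If $S'$ is an abelian variety, we put $G^+=G$ and let $C\subset\ell\setminus J$ be a smooth complete connected curve. Let $a:N^+\to G^+$ be the normalization of $G^+$ in $N$, and let $E^+$ and $Z^+$ be the closures of $E$ and $Z$. Put $\tilde C=E^+\cap a^{-1}(C)$.

\begin{Claim}
$\tilde C$ is open in $a^{-1}(C)$ and is disjoint from the closures of the other members of $\cE$.
\end{Claim}

\begin{proof}
Let $x\in\tilde C$ and consider the finite map of analytic germs $(N^+,x)\to(G^+,a(x))$. We check that it is branched only over $Z^+\cup(G^+\setminus G)$. If $a(x)\in G$ this holds by purity, because $x$ lies on no other member of $\cE$. If $a(x)\notin G$ it holds by purity and Lemma~\ref{noescape}. The divisor $Z^+\cup(G^+\setminus G)$ has normal crossings at $a(x)$, so the germ $(N^+,x)$ is dominated by a smooth germ obtained by extracting roots of the equations of its branches. Therefore $a^{-1}(Z^+)$ is irreducible at $x$, and coincides with $E^+$ near $x$. This proves openness. It also shows that no other divisor over $Z$ passes through $x$. Divisors over other members of $\cZ$ were excluded above.
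\end{proof}

Since $a$ is finite, the Claim gives a connected analytic neighbourhood $O$ of $C$ and an open and closed subset $O'\subset a^{-1}(O)$ which contains $\tilde C$ and meets no member of $\cE$ except $E$. The map $O'\to O$ is finite and surjective. Choose $g\in G$ close to the identity so that $g\ell$ is a general $S'$-coset of $G$. Then $gC\subset O$ and $g\ell\cap Z=\emptyset$. Hence
$$O'\cap a^{-1}(g\ell)\subset U'.$$
We have $\dim S'\le s<n$. By Lemma~\ref{unfibred} and the induction hypothesis, all components of $U'\cap a^{-1}(g\ell)$ are of log general type.

If $S'\simeq\bG_m$ then $g\ell\subset O$, so one of these components is finite and \'etale over $\bG_m$. This is a contradiction. If $S'$ is an abelian variety, consider the preimages in $O'$ of the curves $hgC$, for $h\in S'$ close to the identity. They are complete curves in $U'\cap a^{-1}(g\ell)$ and they fill an open subset. So some component contains a Zariski dense family of complete curves. This component is \'etale over $g\ell$, so its canonical bundle is trivial, and its log canonical divisor has degree $0$ on all these curves. Such a divisor is not big, and we again have a contradiction.
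\end{proof}

\section{\'Etale Maps: Volume is at Least One}\label{etalecase}

We keep Notation~\ref{choice}. Choose $\oG$ adapted to $S$ and a simple normal crossing compactification $(X,B)$ of $U$ which maps to $\oG$. Let $(W,B_W)$ be a minimal model given by Prop.~\ref{nef}(2), and let $L=K_W+B_W$. The divisor $E$ is a component of $B$, and it is generically finite over $Z$, so the MMP over $\oG$ does not contract it. Let $\oE\subset W$ be its transform.

\begin{Proposition}\label{degree}
$L^{n-1}\cdot\oE\ge1$.
\end{Proposition}

\begin{proof}
By adjunction for dlt pairs \cite[4.2, 4.16, 4.19]{Ko}, $\oE$ is normal and $L|_{\oE}=K_{\oE}+\Theta$, where the different $\Theta$ is effective and $\lfloor\Theta\rfloor$ is the intersection of $\oE$ with the other components of $B_W$. In particular $(\oE,\Theta)$ is a pair over $\oG$. Let $\Sigma_0\subset Z$ be a very general $S$-coset, let $F$ be a component of the corresponding fibre of $\oE\to\overline{G/S}$, and let $\Theta_F=\Theta|_F$. By Lemma~\ref{gauss},
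\begin{equation}\label{tofibre}
L^{n-1}\cdot\oE\ge(K_F+\Theta_F)^s=\vol(K_F+\Theta_F).
\end{equation}
Let $F^\circ$ be the locus where $F\setminus\lfloor\Theta_F\rfloor\to\Sigma_0$ is \'etale.

\begin{Claim}\label{codim}
Every prime divisor of $F$ disjoint from $F^\circ$ lies in $\lfloor\Theta_F\rfloor$.
\end{Claim}

\begin{proof}
It suffices to show that $\oE\setminus\lfloor\Theta\rfloor\to Z$ is \'etale in codimension one over the smooth locus of $Z$. Let $x\in\oE\setminus\lfloor\Theta\rfloor$ lie over a smooth point of $Z$, let $t$ be a local equation of $Z$, and let $\sigma$ be the local generator of $\omega_Z$ obtained as the residue of the invariant form divided by $t$. Near $x$ we have $B_W=\oE$ and
$$\dv\omega=(e-1)\oE,\qquad \dv(a^*t)=e\oE+H,$$
where $H$ is effective and does not contain $\oE$. So $\eta=\omega/a^*t$ satisfies $\dv\eta+\oE=-H$, and $\Res_{\oE}\eta=e\,a^*\sigma$. By the definition of the different,
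$$\dv(a^*\sigma)+\Theta=-H|_{\oE}.$$
Both terms on the left are effective, so they vanish. Thus $a^*\sigma$ has no zeros in codimension one.
\end{proof}

\begin{Claim}\label{again}
$F^\circ$ is unfibred over $\Sigma_0$.
\end{Claim}

\begin{proof}
Let $S'\subset S$ be a non-trivial connected subgroup, and take $\Gamma\subset E\cap E'$ from Prop.~\ref{meets}. The part of $W$ over $G$ is proper and birational over $N$. Let $\tilde\Gamma\subset\oE$ be a prime divisor which dominates $\Gamma$. If $W\to N$ is an isomorphism over the generic point of $\Gamma$, then $\tilde\Gamma$ lies on the transform of $E'$. Otherwise the fibre over this codimension $2$ point is a connected curve, so $\tilde\Gamma$ lies on an exceptional divisor. This divisor has center outside $U$, and hence belongs to $B_W$. In both cases $\tilde\Gamma\subset\lfloor\Theta\rfloor$.

Now $a(\Gamma)$ is a divisor of $Z$ which dominates $Z/S'$, so it is not $S'$-invariant. The union of the $S'$-cosets contained in it is a proper closed subset of $a(\Gamma)$, which meets a general $S$-coset in dimension at most $s-2$. Since $\tilde\Gamma$ dominates $Z/S$ and is generically finite over $a(\Gamma)$, its intersection with $F$ contains a prime divisor whose image is a divisor of $\Sigma_0$. This image is not $S'$-invariant, and the divisor is disjoint from $F^\circ$. There are countably many subgroups $S'$, so a very general $\Sigma_0$ works for all of them.
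\end{proof}

By Claim~\ref{codim} and \ref{forms}, logarithmic pluricanonical forms on $F^\circ$ are sections of multiples of $K_F+\Theta_F$. By Claim~\ref{again} and the induction hypothesis,
$$\vol(K_F+\Theta_F)\ge\vol(F^\circ)\ge1.$$
The proposition follows from \eqref{tofibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{etale}]
The divisor $L=\dv\omega+B_W$ is nef and effective, and contains $\oE$ with coefficient $e$. So $\vol(U)=L^n\ge e\,L^{n-1}\cdot\oE\ge1$.
\end{proof}

\section{Minimal Volume $2^{1-n}$}\label{ramified}

Let $H_0,\ldots,H_n\subset\bP^n$ be the coordinate hyperplanes, and let $H_{n+1}=\{\sum x_i=0\}$. For $0<\delta\le1$ the pair
\begin{equation}\label{example}
(\bP^n,\ H_0+\ldots+H_n+\delta H_{n+1})
\end{equation}
is log smooth and has volume $\delta^n$. This gives the examples in Theorems \ref{unram} and \ref{pairs}. The double cover of $\bP^n$ branched along $H_0+H_{n+1}$ is a compactification of $U^n$, and with its reduced boundary it is crepant over \eqref{example} for $\delta=1/2$. So it is log canonical and $\vol(U^n)=2\cdot2^{-n}$.

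\begin{proof}[Proof of Theorem~\ref{unram}]
Apply Cor.~\ref{fibre} to a simple normal crossing compactification of $U$ which maps to an adapted $\oG$. We get $\vol(U)\ge\vol(F\cap U)$. The variety $F\cap U$ is of log general type. It is unramified, and hence \'etale, over a coset of the same dimension. Now use Lemma~\ref{unfibred} and Th.~\ref{etale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minvol}]
By Cor.~\ref{fibre} we can replace $U$ by $F\cap U$. If $F$ is a point we get $\vol(U)\ge1$. Since $2^{1-n}$ decreases with $n$, we may therefore assume that $a:U\to G$ is dominant.

Let $U^\circ\subset U$ be the \'etale locus of $a$. It is of log general type, and so unfibred. We apply \S\ref{etalecase} to $U^\circ$, using a compactification $(X,B^\circ)$ of $U^\circ$ which dominates a simple normal crossing compactification of $U$. Let $B\le B^\circ$ be the reduced preimage of the boundary of $U$, so that $\vol(U)=\vol(K_X+B)$. For a rational $0<\eps\le1/2$, let $\Delta$ be obtained from $B$ by changing to $1-\eps$ the coefficients of the components which do not lie over $D$. Put
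$$R^\circ=\dv\omega+B^\circ,\qquad R=\dv\omega+\Delta.$$
Consider a component of $B^\circ$ with coefficient $r$ in $R^\circ$. There are three cases.
\begin{itemize}
\item It lies over $D$. Then $r\ge0$, and its coefficient in $R$ is $r$.
\item It belongs to $B$ and does not lie over $D$. Then $r\ge1$, and its coefficient in $R$ is $r-\eps$.
\item Its center lies in $U\setminus U^\circ$, where $\omega$ vanishes. Then $r\ge2$, and its coefficient in $R$ is $r-1$.
\end{itemize}
Thus $R\ge\frac12R^\circ$, and the divisor $E$ of Notation~\ref{choice} has coefficient at least $1-\eps$ in $R$.

Let $W$ and $W'$ be the minimal models of $(X,B^\circ)$ and $(X,\Delta)$ given by cases (2) and (1) of Prop.~\ref{nef}. Let $p:\tilde X\to X$ be a common resolution. Let $P$ and $Q$ be the pullbacks to $\tilde X$ of the images of $R^\circ$ on $W$ and of $R$ on $W'$. They are nef and effective, $P\le p^*R^\circ$, and $p^*R-Q$ is exceptional over $W'$. The divisor $Q-\frac12P$ is anti-nef over $W'$, and its image on $W'$ is effective because $p^*R\ge\frac12P$. By the negativity lemma \cite[3.39]{KM}, $Q\ge\frac12P$. The divisor $E$ is not contracted on $W'$, so its coefficient in $Q$ is at least $1-\eps$. By Prop.~\ref{degree},
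$$\vol(U)\ge\vol(K_X+\Delta)=Q^n\ge\bigl(\tfrac12P\bigr)^{n-1}\cdot Q\ge2^{1-n}(1-\eps)\,L^{n-1}\cdot\oE\ge2^{1-n}(1-\eps).$$
It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Pass to a log resolution which maps to an adapted $\oG$, and give all exceptional divisors coefficient $1$. This does not change the volume and produces a pair over $\oG$. By Cor.~\ref{fibre} we can assume that $a$ is surjective. Let $U^\circ$ be the \'etale locus of $a$ on $X\setminus\Supp\Delta$, and let $B^\circ$ be the reduced divisor $X\setminus U^\circ$. Sections of multiples of $K_X+\Delta$ are logarithmic forms on $U^\circ$, so $U^\circ$ is of log general type. By \ref{forms} and Th.~\ref{unram},
$$\vol(\dv\omega+B^\circ)\ge\vol(U^\circ)\ge1.$$
So it suffices to check that $\dv\omega+\Delta\ge\delta(\dv\omega+B^\circ)$. For a component of $B^\circ$ with coefficient $k$ in $\dv\omega$ and $c$ in $\Delta$, this says $k+c\ge\delta(k+1)$. Either $c=1$ and $k\ge-1$, or $c\ge\delta$ and $k\ge0$, or $c=0$ and $k\ge1$. The inequality holds in each case.
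\end{proof}

\section{Noether Inequality and Kummer Covers}\label{kummer}

We count sections by their leading terms along a flag, as in the construction of Okounkov bodies \cite{LM}.

\begin{Proposition}\label{noether}
Let $V$ be a smooth projective variety of dimension $n\ge1$, and let $H$ be a big base point free divisor. Then
$$2\,n!\,p_g(V)\le\vol\bigl(K_V+(n+1)H\bigr).$$
\end{Proposition}

\begin{proof}
Take general sections $h_1,\ldots,h_{n-1}$ of $H$. The varieties $V_i=\{h_1=\ldots=h_i=0\}$ are smooth and connected. Let $C=V_{n-1}$, a curve of genus $g$. Given a non-zero section of a divisor $M$, divide it by the highest possible power $h_1^{t_1}$ and restrict to $V_1$, then divide by the highest possible power $h_2^{t_2}$ and restrict to $V_2$, and so on. We get an exponent $t\in\bZ_{\ge0}^{n-1}$ and a leading coefficient in $H^0(C,M-|t|H)$. Leading coefficients with exponent $t$, together with $0$, form a vector space $\Gamma_t(M)$. We have
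$$h^0(V,M)=\sum_t\dim\Gamma_t(M),\qquad\Gamma_t(M)\cdot\Gamma_{t'}(M')\subset\Gamma_{t+t'}(M+M').$$

Suppose that $\Gamma_t:=\Gamma_t(K_V)\ne0$, and let $\Lambda_t$ be the line bundle on $C$ which it generates. By adjunction $K_V|_C=K_C-(n-1)H|_C$, so both $\Lambda_t$ and $K_C-\Lambda_t$ are effective. Clifford's theorem gives
$$\deg\Lambda_t+2\ge2\dim\Gamma_t.$$
Choose an ample divisor $A_0$ such that $H^0(V,A_0)\to H^0(C,A_0)$ is surjective and $A_0\cdot C>2g-2+\deg\Lambda$ for $\Lambda=H|_C$ and for all $\Lambda=\Lambda_t$. Let $k\ge1$ and $j\in\{0,\ldots,k-1\}^{n-1}$, and put $l=k(n+1)-|j|\ge2k$. Multiplying by $h_1^{j_1}\cdots h_{n-1}^{j_{n-1}}$ we see that
$$\Gamma_{kt+j}\bigl(k(K_V+(n+1)H)+A_0\bigr)\supset\Gamma_t^{\,k}\cdot\Gamma_0(H)^l\cdot H^0(C,A_0).$$
By the base point free pencil trick, if a space of sections $\Gamma$ generates $\Lambda$ and $H^1(C,M-\Lambda)=0$, then $\Gamma\cdot H^0(C,M)=H^0(C,M+\Lambda)$. So the right hand side is isomorphic to $H^0(C,A_0+k\Lambda_t+lH)$. Its dimension is at least $k(\deg\Lambda_t+2)\ge2k\dim\Gamma_t$. The exponents $kt+j$ are pairwise distinct, and therefore
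$$h^0\bigl(V,\ k(K_V+(n+1)H)+A_0\bigr)\ge2k^n\,p_g(V).$$
A fixed twist does not affect the volume, so the proposition follows as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{severi}]
Let $\pi:X_m\to X$ be the normalization of $X$ in $U_m$, and let $V_m\to X_m$ be a resolution. These varieties may be disconnected; all invariants are summed over the components. The cover $\pi$ is abelian with group $H_1(G,\bZ/m\bZ)$ and is branched over a normal crossing divisor. So $X_m$ has quotient singularities, and by \cite{Pa1}
$$\pi_*\cO_{X_m}=\bigoplus_{m\alpha=0}L_\alpha^{-1},\qquad L_\alpha\equiv\sum_j\alpha_jB_j.$$
By Serre duality $\chi(\omega_{V_m})=\sum_\alpha\chi(X,K_X+L_\alpha)$. After division by $m^b$ this is a Riemann sum for the piecewise polynomial function of Def.~\ref{chidef}. Hence
\begin{equation}\label{riemann}
\chi(U,a)=\lim_{m\to\infty}\chi(\omega_{V_m})/m^b.
\end{equation}
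The right hand side is independent of $X$, so we can assume that $a$ extends to $X\to\oG$.

The map $[m]$ extends to a finite endomorphism of $\oG$, and we have a morphism $a_m:X_m\to\oG$ with $[m]\circ a_m=a\circ\pi$. Choose a very ample divisor $H=D'+\theta$ on $\oG$, where $D'$ is supported on $D$ and $\theta$ is pulled back from an ample divisor on the abelian variety $A$. Then $[m]^*H\equiv mH+(m^2-m)\theta$. So $H_m:=a_m^*H$ is big and base point free on every component, and
\begin{equation}\label{small}
\tfrac1m\pi^*a^*H-H_m\quad\hbox{is nef.}
\end{equation}
Since $\pi$ is finite and \'etale over $U$, we have $K_{X_m}\le\pi^*(K_X+B)$. Thus $K_{V_m}$ is bounded by the pullback of $K_X+B$ plus an effective divisor exceptional over $X_m$. By Prop.~\ref{noether} and \eqref{small},
\begin{equation}\label{mainbound}
2\,n!\,p_g(V_m)\le\vol\bigl(K_{V_m}+(n+1)H_m\bigr)\le m^b\vol\Bigl(K_X+B+\tfrac{n+1}m\,a^*H\Bigr).
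\end{equation}

\begin{Claim}
$h^i(V_m,\omega_{V_m})=O(m^{b-i})$ for $1\le i\le n$.
\end{Claim}

\begin{proof}
Let $Y_i\subset V_m$ be the intersection of $i$ general members of $|H_m|$. Adjunction and Kawamata--Viehweg vanishing give
$$h^i(\omega_{V_m})\le h^{i-1}(\omega_{Y_1})\le\ldots\le h^0(\omega_{Y_i}).$$
Fix an ample divisor $A_1$ on $X$ such that $A_1-(K_X+B+(n+1)a^*H)$ is ample. A divisor exceptional over $X_m$ restricts to a divisor of $Y_i$ exceptional over the image of $Y_i$. So for $i<n$, Prop.~\ref{noether} for $Y_i$ and \eqref{small} give
$$h^0(\omega_{Y_i})\le\vol\bigl((K_{V_m}+(n+1)H_m)|_{Y_i}\bigr)\le(\pi^*A_1)^{n-i}\cdot H_m^i\le m^{b-i}A_1^{n-i}\cdot(a^*H)^i.$$
For $i=n$, $Y_n$ consists of $H_m^n$ points and the same bound holds.
\end{proof}

By the Claim and \eqref{riemann}, $p_g(V_m)/m^b\to\chi(U,a)$. The inequality now follows from \eqref{mainbound} and continuity of the volume.

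For $U^n$ and even $m$, the cover is birational to the double cover of $\bP^n$ branched along the Fermat hypersurface of degree $m$. Its geometric genus is $\binom{m/2-1}{n}$. So $\chi(U^n,a)=2^{-n}/n!$, and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chern}]
A monomial in the classes $B_j$ vanishes unless the components which occur in it have a common point. For such components the functions $\alpha_j$ are independent and uniformly distributed on $[0,1)$. Therefore
$$\chi(U,a)=\int_Xe^{K_X}\td(X)\prod_j\frac{e^{B_j}-1}{B_j}=\int_Xe^{K_X+B}\td\bigl(T_X(-\log B)\bigr)=\td_n\bigl(\Omega^1_X(\log B)\bigr).$$
For a surface this number is $\bigl((K_X+B)^2+\chi_{\rm top}(U)\bigr)/12$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Ba]{Ba} M.~\'A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015), 541--568.

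\bibitem[BT]{BT} J. Baudin, S. Tirabassi, \emph{Effective characterization of semi-abelian varieties}, arXiv:2607.20296.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[ET]{ET} L. Esser, B. Totaro, \emph{Log canonical pairs with conjecturally minimal volume}, arXiv:2308.08034.

\bibitem[Fu1]{Fu1} O. Fujino, \emph{On maximal Albanese dimensional varieties}, Proc. Japan Acad. Ser. A 89 (2013), 92--95.

\bibitem[Fu2]{Fu2} O. Fujino, \emph{On quasi-Albanese maps}, arXiv:2402.04595.

\bibitem[HKT]{HKT} P. Hacking, S. Keel, J. Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009), 173--227.

\bibitem[HMX]{HMX} C. Hacon, J. McKernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

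\bibitem[Ii]{Ii} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo 23 (1976), 525--544.

\bibitem[Ji]{Ji} Z. Jiang, \emph{On Severi type inequalities}, arXiv:1901.11207.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Li]{Li} W. Liu, \emph{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv:1706.03716.

\bibitem[MPT]{MPT} M. Mendes Lopes, R. Pardini, S. Tirabassi, \emph{Effective characterization of quasi-abelian surfaces}, Forum Math. Sigma 11 (2023); arXiv:2206.05464.

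\bibitem[Pa1]{Pa1} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991), 191--213.

\bibitem[Pa2]{Pa2} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem[PT]{PT} R. Pardini, S. Tirabassi, \emph{Numerical inequalities for quasi-projective surfaces}, arXiv:2603.27596.

\bibitem[Sv]{Sv} R. Svaldi, \emph{Hyperbolicity for log canonical pairs and the cone theorem}, Selecta Math. 25 (2019); arXiv:1410.2529.

\bibitem[Zh]{Zh} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014), 1097--1114.

\end{thebibliography}

\end{document}
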